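\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\e{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Complete families of smooth varieties]
{Singular members of complete families and a Barth--Larsen theorem
with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a complete family of smooth $m$-dimensional subvarieties
of $\P^n$ sweeps out a variety of dimension $z$. We prove that every
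member $X$ satisfies $\pi_i(\P^n,X)=0$ for $i\le m+z-n+1$. For a
constant family this is the Barth--Larsen theorem. For $z=n$ it says
that the members are linear. Thus a complete family of nonlinear
varieties which covers $\P^n$ always has a singular member, in every
dimension and codimension. For a smooth complete family covering a
rational homogeneous space, we show that the members are simply
connected and that their rational cohomology is spanned by Schubert
classes. For families of local complete intersections, we give a lower
bound for the dimension of the largest singular locus of a member.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a complete family of projective varieties which
sweeps out enough of projective space must have a singular member.
We begin with the simplest case, which characterizes linear spaces.

A \emph{complete family} in a projective variety $Z$ is a closed
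subscheme $\X\subset B\times Z$, flat over an irreducible projective
variety $B$, whose general fiber is smooth and connected of dimension
$m\ge1$. The fibers $X_b\subset Z$ are its \emph{members}, and the
family is \emph{smooth} if all of them are. We write $S$ for the union
of the members and $z$ for its dimension. The family \emph{covers} $Z$
if $S=Z$.

\begin{Thm}\label{t.cover}
If a smooth complete family covers $\P^n$, then its members are linear
subspaces.
\end{Thm}

For all $1\le m<n$ there are smooth complete families of nonlinear
varieties with $z=n-1$ (Example \ref{ex.sharp}). Theorem \ref{t.cover}
is the extreme case of our main theorem. This says that each dimension
gained by the sweep restricts the topology of the members as much as
lowering their codimension by one.

\begin{Thm}\label{t.main}
Suppose that a smooth complete family of $m$-dimensional subvarieties
of $\P^n$ sweeps out a variety of dimension $z$. Then every member $X$
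satisfies
$$
\pi_i(\P^n,X)=0\qquad\text{for } i\le m+z-n+1 .
$$
\end{Thm}

When $B$ is a point we have $z=m$, and this is the theorem of Barth and
Larsen \cite{Bar,BL,Lar}. We do not use their theorem, so we obtain a
short proof of it along the way.

To our knowledge, Theorem \ref{t.cover} was previously available for
hypersurfaces, quadrics and curves. For hypersurfaces it follows from
the existence of the discriminant. For quadrics it follows from
Graham's nonemptiness theorem for symmetric degeneracy loci
\cite[Theorem 1.1]{Gra}, which extends work of Ilic and Landsberg
\cite{IL}. Indeed, a symmetric matrix of size $n+1$ and rank $m+2$,
taken up to scale, is the same as a smooth $m$-dimensional quadric in
$\P^n$. Graham's theorem therefore says that a complete family of
distinct smooth quadrics has dimension at most $n-m-1$. Chang and Ran
\cite{CR} proved the corresponding bound $n-2$ for curves of positive
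genus. Tseng \cite{Tse} treated rational curves, and also curves of
positive genus in flag varieties.

The bound $\dim B\le n-m-1$ is false for general nonlinear varieties
(Example \ref{ex.veronese}), and we do not recover these dimension
bounds in full. The statement which extends to all varieties is the
bound on the sweep.

\begin{Cor}\label{c.bounds}
Let $X$ be a member of a smooth complete family in $\P^n$.
\begin{enumerate}
\item If $X$ is not linear, then $z\le n-1$. If in addition
$\X\to S$ is generically finite, then $\dim B\le n-m-1$.
\item If $\Pic X$ is not generated by $\O_X(1)$, then $z\le n-m+1$.
\item If $X$ is not simply connected, then $z\le n-m$.
\end{enumerate}
\end{Cor}

The method works in any rational homogeneous space.

\begin{Thm}\label{t.homog}
Let $X$ be a member of a smooth complete family which covers a rational
homogeneous space $Z$.
\begin{enumerate}
\item The variety $X$ is simply connected, and
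$H^*(Z;\Q)\to H^*(X;\Q)$ is surjective.
\item Let $D$ be the complement of the open Schubert cell, with its
reduced structure, and embed $Z$ by $|D|$. If
$m<\codim_Z\Sing D$, then $X$ is a linear space. This applies to all
curves, to all surfaces if $\Pic Z\simeq\Z$, and to all proper
subvarieties if $Z$ is a quadric of dimension at least $3$.
\end{enumerate}
\end{Thm}

The proofs use the map $\X\times_B\X\to Z\times Z$. Studying
subvarieties through the inverse image of the diagonal is the method of
Fulton and Hansen \cite{FH}, and the $\C^*$-bundle we use comes from
Deligne's version of it \cite[\S\S3, 9]{FL}. The higher connectivity
theorems obtained there require the map to be finite, or to have small
fibers. This can fail for our map, since many members may contain a
large common subvariety. Instead, we follow a single compact piece of
the inverse image of a translate of the diagonal. At one end of the
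deformation is the diagonal itself. At the other is its familiar
degeneration, under a one-parameter subgroup, to a union of products.
There the piece becomes an affine part of a linear section of one
member.

Section \ref{s.cones} collects some facts about cones and carries out
this deformation (Proposition \ref{p.diagonal}). Section \ref{s.main}
proves Theorem \ref{t.main}, followed by Theorem \ref{t.cover} and
Corollary \ref{c.bounds}. Section \ref{s.homog} proves a rational
version of the main theorem for homogeneous spaces and deduces Theorem
\ref{t.homog}. Section \ref{s.degeneracy} concerns the size of the
singularities which must appear, and gives examples. Two elementary
lemmas on fibrations are proved in an appendix.

\medskip

{\em Conventions and notation.} We work over $\C$, and topological
terms refer to the classical topology. The projections of a family are
$f:\X\to B$ and $g:\X\to Z$. The scheme $\X$ is irreducible, since it
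is flat over $B$ with irreducible general fiber. Pulling back to a
resolution of $B$ changes neither the set of members nor $S$, so we
always assume that $B$ is smooth. By Ehresmann's theorem the members of
a smooth family are isotopic in $Z$, so it suffices to prove each of
the theorems above for one member.

\section{Cones and translates of the diagonal}\label{s.cones}

\subsection{Basic facts}
Let $X\subset\P^n$ be smooth and connected of dimension $m\ge1$, and
let $\hat X\subset\C^{n+1}\smallsetminus\{0\}$ be the punctured cone
over $X$. Since $\C^{n+1}\smallsetminus\{0\}$ is $2n$-connected,
\begin{equation}\label{e.cone}
\pi_i(\P^n,X)\simeq\pi_i(\C^{n+1}\smallsetminus\{0\},\hat X)
\simeq\pi_{i-1}(\hat X)\qquad(1\le i\le 2n).
\end{equation}

We use the following form of the Lefschetz theorem
\cite[Part II, \S1.2]{GM}. Let $M$ be a smooth connected locally closed
subvariety of a projective space, and let $A$ be a general linear
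subspace of codimension $c<\dim M$. Then $M\cap A$ is connected, and
$\pi_i(M\cap A)\to\pi_i(M)$ is surjective for $i\le\dim M-c$.

\begin{Lemma}\label{l.cone}
\begin{enumerate}
\item Let $A\subset\C^{n+1}$ be a general affine subspace of
codimension $m+1-k$, where $1\le k\le m$. Then
$\pi_i(\hat X\cap A)\to\pi_i(\hat X)$ is surjective for $i\le k$, and
so is the corresponding map on $H_i$.
\item For $k=m$, the same holds for $A=\{\ell=1\}$, where $\ell$ is any
linear form whose hyperplane is transverse to $X$.
\item If $\hat X$ is $m$-connected, then $X$ is linear.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Apply the Lefschetz theorem to
$\hat X\subset\C^{n+1}\subset\P^{n+1}$. The theorem cited also gives
bijectivity for $i<k$. So the pair $(\hat X,\hat X\cap A)$ is
$k$-connected, and the statement about homology follows.

(2) Such forms $\ell$ make up a connected open set. Over this set the
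spaces $\hat X\cap\{\ell=1\}\simeq X\smallsetminus\{\ell=0\}$ form a
fiber bundle, by Ehresmann's theorem for pairs. Hence the statement for
general $\ell$ implies it for all of them.

(3) By \eqref{e.cone} the pair $(\P^n,X)$ is $(m+1)$-connected. Let $h$
be the hyperplane class, and put $a=\lfloor m/2\rfloor$ and $a'=m-a$.
Since $2a\le m$, the class $h^a$ generates $H^{2a}(X;\Z)$. Since
$2a'\le m+1$, there is a class $c\in H_{2a'}(X;\Z)$ with
$\langle h^{a'},c\rangle=1$. By Poincar\'e duality,
$c=j\,h^a\cap[X]$ for some integer $j$. Thus $j\deg X=1$.
\end{proof}

\subsection{Moving the diagonal}
Let $G$ be a connected linear algebraic group acting transitively on a
projective variety $Z$, and let $L$ be a $G$-equivariant line bundle on
$Z$. For $X\subset Z$, let $\hat X$ be the complement of the zero
section in $L|_X$. This agrees with the earlier notation when $Z=\P^n$,
$G=GL_{n+1}$ and $L=\O(-1)$.

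Given a complete family in $Z$, not necessarily smooth, put
\begin{align*}
Y&=\X\times_B\X=\{(b,x,y): x,y\in X_b\},\\
\hat Y&=\{(b,x,y,\phi): (b,x,y)\in Y,\
\phi:L_y\to L_x\text{ an isomorphism}\}.
\end{align*}
The projection $q:\hat Y\to\X$, $(b,x,y,\phi)\mapsto(b,x)$, has the
section $(b,x)\mapsto(b,x,x,\mathrm{id})$. Let $\Delta$ be the image of
this section. A nonzero vector $\hat x\in L_x$ identifies $q^{-1}(b,x)$
with $\hat X_b$, by $\phi\mapsto\phi^{-1}(\hat x)$.

A \emph{linear chart} consists of a Zariski open set $U\subset Z$, an
isomorphism $(u,v):U\to\C^r\times\C^s$, and a one-parameter subgroup
$\lambda$ of $G$ which preserves $U$ and satisfies
$$
u_i(\lambda(t)y)=t^{a_i}u_i(y),\qquad
v_j(\lambda(t)y)=t^{-c_j}v_j(y),
$$
with all $a_i,c_j>0$. Its \emph{center} $p$ is the point $u=v=0$. Fix a
nowhere vanishing algebraic section $\e$ of $L|_U$. It is unique up to
a scalar, so $\lambda(t)\e(y)=t^d\e(\lambda(t)y)$ for some integer $d$.
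For $x,y\in U$, let $\phi_{x,y}:L_y\to L_x$ be the map taking $\e(y)$
to $\e(x)$.

The chart is \emph{adapted} to a smooth member $X=X_{b_0}$ if:
\begin{enumerate}
\item[(a)] $p\in X$, and $u\circ g$ is a submersion at $(b_0,p)$;
\item[(b)] $v|_{X\cap U}$ is a submersion along
$F:=\{y\in X\cap U: v(y)=0\}$.
\end{enumerate}
Condition (a) makes sense because $f$, and hence $\X$, is smooth along
$X$. Define $\iota:F\to\hat Y$ by $\iota(y)=(b_0,p,y,\phi_{p,y})$. If
we use $\e(p)$ to identify $q^{-1}(b_0,p)$ with $\hat X$, then $\iota$
is the map $\e:F\to\hat X$.

\begin{Prop}\label{p.diagonal}
Suppose given a linear chart adapted to $X$, a finite complex $K$, and
a continuous map $\kappa:K\to F$. Then $\iota\circ\kappa$ is homotopic
in $\hat Y$ to a map into $\Delta$.
\end{Prop}

\begin{proof}
Let
$$
I=\{(\sigma,b,x,y)\in G\times Y: x=\sigma y\}.
$$
The projection $I\to G$ is proper; write $Y_\sigma$ for its fibers. By
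\cite[Cor.~5.1]{Ver} it is a topological fiber bundle over a dense
Zariski open set $G^0\subset G$. There is a map $\alpha:I\to\hat Y$,
obtained by taking $\phi$ to be the action of $\sigma$ on $L_y$.

We first deform $\iota\circ\kappa$ into $\alpha(Y_\sigma)$ for some
$\sigma\in G^0$. For $t\in\C$ and $\tau\in G$, define
$$
\Phi_{t,\tau}(b,x,y)=
\bigl(u_i(x)-t^{a_i}u_i(\tau y),\ v_j(\tau y)-t^{c_j}v_j(x)\bigr)_{i,j}
\in\C^r\times\C^s
$$
wherever $x,\tau y\in U$. This is holomorphic in all variables,
including at $t=0$. For $t\ne0$ it vanishes exactly when
$x=\lambda(t)\tau y$. On the other hand,
$$
\Phi_{0,1}(b,x,y)=(u(x),v(y))
$$
vanishes on $\{(b_0,p)\}\times F$. It is a submersion there. Indeed,
moving $y$ alone gives all of $0\times\C^s$ by (b), and $u(x)$ is a
submersion by (a) and the smoothness of the first projection $Y\to\X$
at these points.

It follows that, near these points, the zero set of $\Phi$ in
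$\C\times G\times Y$ is a manifold which projects submersively to
$\C\times G$. By Lemma \ref{l.submersion} there are maps
$\kappa_{t,\tau}:K\to Y$, depending continuously on $(t,\tau)$ in a
small ball about $(0,1)$, such that
$$
\kappa_{0,1}=(b_0,p,\kappa),\qquad
\Phi_{t,\tau}\circ\kappa_{t,\tau}=0 .
$$
After shrinking the ball, $x$, $y$ and $\tau y$ lie in $U$ on the
images of all these maps. Lift them to $\hat Y$ by taking
$\phi=\phi_{x,y}$. Each lift is homotopic to $\iota\circ\kappa$.

Choose $(t,\tau)$ in the ball with $t\ne0$ and
$\sigma=\lambda(t)\tau\in G^0$. Then $\kappa_{t,\tau}$ maps into
$Y_\sigma$, so it has a second lift $\alpha\circ\kappa_{t,\tau}$. Write
$\tau\e(y)=\chi(\tau,y)\e(\tau y)$. The two lifts differ by the
function $t^d\chi(\tau,y):K\to\C^*$. If the ball is small, $\chi$ is
uniformly close to $1$, so this function is null-homotopic. Hence
$\iota\circ\kappa$ is homotopic to $\alpha\circ\kappa_{t,\tau}$.

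We now move $\sigma$ toward the identity. The pair $(\hat Y,\Delta)$ is
triangulable \cite{Hir}, so $\Delta$ is a deformation retract of an
open neighborhood $N$. We have $\alpha(Y_1)=\Delta$. Since $I\to G$ is
proper, $\alpha(Y_{\sigma'})\subset N$ for all $\sigma'$ close to $1$.
Choose such a $\sigma'$ in $G^0$, and join $\sigma$ to $\sigma'$ by a
path in $G^0$. Since $I$ is a fiber bundle over $G^0$, the map
$\kappa_{t,\tau}$ is homotopic in $I$ to a map into $Y_{\sigma'}$.
Applying $\alpha$ and retracting $N$ onto $\Delta$ completes the proof.
\end{proof}

So far only one member has been assumed smooth. Smoothness of all the
members enters in the next statement.

\begin{Cor}\label{c.null}
If the family is smooth, then $\e\circ\kappa:K\to\hat X$ is
null-homotopic. In particular, $\kappa$ is null-homotopic in $X$.
\end{Cor}

\begin{proof}
The map $q$ is a $\C^*$-bundle followed by a proper submersion, so it
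is a Serre fibration. Apply Proposition \ref{p.diagonal} and Lemma
\ref{l.section}.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.main}

Take $Z=\P^n$, $G=GL_{n+1}$ and $L=\O(-1)$, and put $k=m+z-n$. We state
the choice of chart separately, because it is needed again in Section
\ref{s.degeneracy}.

\begin{Lemma}\label{l.chart}
Let $X$ be a general member of a complete family in $\P^n$ with
$k\ge1$. Let $A\subset\C^{n+1}$ be a general affine subspace of
dimension $z$. Then there is a linear chart adapted to $X$ such that
$\e$ identifies $F$ with $\hat X\cap A$.
\end{Lemma}

\begin{proof}
Write $X=X_{b_0}$. By generic smoothness, $dg$ has rank $z$ at
$(b_0,x)$ for all $x$ in a dense open subset $X^0$ of $X$. The space
$A$ misses the origin, and it meets $\hat X$ transversally in dimension
$k$. It meets the cone over $X\smallsetminus X^0$ in smaller dimension.
So we can choose a point of $\hat X\cap A$ lying over some $p\in X^0$.

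Choose a linear form $x_0$ equal to $1$ on $A$. Let $U=\{x_0\ne0\}$,
and let $\e$ be the section with $x_0(\e)=1$. Regard $U$ as a vector
space with origin $p$. Then $\e^{-1}(A)$ and the image of $dg$ at
$(b_0,p)$ are $z$-dimensional subspaces of $U$. Let $A'$ be a common
complement, and choose linear coordinates $(u,v)$ on $U$ with
$$
\e^{-1}(A)=\{v=0\},\qquad A'=\{u=0\}.
$$
Let $\lambda(t)$ act by $(u,v)\mapsto(tu,t^{-1}v)$. Condition (a) holds
by the choice of $A'$, and (b) is the transversality of $A$ and
$\hat X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By \eqref{e.cone} we must show that $\hat X$ is $k$-connected. It is
connected, so we may assume $k\ge1$. Take $X$ and $A$ as in Lemma
\ref{l.chart}; the codimension of $A$ is $n+1-z=m+1-k$. For
$1\le i\le k$, the map $\pi_i(\hat X\cap A)\to\pi_i(\hat X)$ is
surjective by Lemma \ref{l.cone}(1). It is trivial by Corollary
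\ref{c.null}, applied with $K=S^i$. Hence $\pi_i(\hat X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cover} and Corollary
\ref{c.bounds}]
If $z=n$ then $k=m$, so $X$ is linear by Lemma \ref{l.cone}(3). This
proves Theorem \ref{t.cover}. It also proves part (1) of the corollary,
since $z=m+\dim B$ when $\X\to S$ is generically finite. If $k\ge1$,
then $X$ is simply connected, which gives (3). If $k\ge2$, then
moreover $H^2(X;\Z)=\Z h$. The exponential sequence then shows that
$\O_X(1)$ generates $\Pic X$, which gives (2).
\end{proof}

\begin{Rem}
Theorem \ref{t.cover} also holds for families of immersed varieties.
Let $f:\X\to B$ be smooth and projective with connected fibers, and let
$g:\X\to\P^n$ be unramified on each fiber. The image of $\X\times_B\X$
in $\P^n\times\P^n$ has dimension at least $m+z$. If $m+z>n$, the
inverse image of the diagonal is connected \cite{FH}. It contains the
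relative diagonal as an open and closed subset. So $g$ embeds each
fiber.
\end{Rem}

\section{Rational homogeneous spaces}\label{s.homog}

Let $Z=G/P$, with $G$ semisimple and simply connected, so that every
line bundle on $Z$ is equivariant. In this section cohomology has
rational coefficients. Fix opposite Borel subgroups $G^+$ and $G^-$.
Each fixed point $w$ of the torus $G^+\cap G^-$ lies in a Schubert cell
$C_w=G^+w$ and in an opposite cell $C^w=G^-w$. Let $\Omega_w$ be the
closure of $C_w$. The root subgroups give a linear chart with center
$w$ in which
$$
C_w=\{v=0\},\qquad C^w=\{u=0\},
$$
with $\lambda$ a regular dominant one-parameter subgroup. We refer to
\cite[Ch.~2--3]{BK} for Schubert varieties. We use Kleiman's
transversality theorem \cite{Kle} for general translates throughout.

For a smooth connected subvariety $i:X\hookrightarrow Z$, let
$$
V(X)=\ker\bigl(i_*:H^*(X)\to H^*(Z)\bigr).
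$$
By Poincar\'e duality, $i^*$ is surjective if and only if $V(X)=0$. The
following is the analogue of Theorem \ref{t.main}.

\begin{Thm}\label{t.schubert}
Let $X$ be a member of a smooth complete family in $Z$. If $S$ meets a
general translate of $C^w$, then $i^*[\Omega_w]\cdot V(X)=0$.
\end{Thm}

We need three theorems of Deligne. Let $W\to M$ be a surjective
morphism of smooth projective varieties, with $M$ connected, and let
$W_0$ be a general fiber.
\begin{enumerate}
\item[(D1)] The monodromy invariants in $H^*(W_0)$ are the image of
$H^*(W)$ \cite[4.1.1]{De2}.
\item[(D2)] The monodromy representation is semisimple
\cite[4.2.6]{De2}. Hence the Poincar\'e pairing is nondegenerate on the
invariants.
\item[(D3)] Let $E$ be a closed subset of a smooth projective variety
$X$, and let $\tilde E\to E$ be a surjection from a smooth projective
scheme. A class in $H^*(X)$ which vanishes on $\tilde E$ vanishes on
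$E$ \cite[8.2.7]{De3}.
\end{enumerate}

\begin{Lemma}\label{l.restrict}
Let $\Omega$ be a union of Schubert varieties $\Omega_{w'}$. Suppose
that $c\in H^*(X)$ is annihilated by the class of every Schubert
variety contained in $\Omega$. Then $c$ restricts to zero on
$X\cap\gamma\Omega$ for general $\gamma\in G$.
\end{Lemma}

\begin{proof}
Let $\rho:R\to Z$ be a $G^+$-equivariant projective resolution of a
component of $\Omega$, for instance a Bott--Samelson resolution. Let
$W_\gamma$ be the fiber product of $\gamma\rho$ and $i$. For general
$\gamma$ these maps are transverse, so $W_\gamma$ is smooth. By (D3) it
suffices to show that $c$ vanishes on $W_\gamma$, which we may assume
is nonempty.

The variety $J=G\times^{G^+}R$ is smooth and projective. The map
$J\to Z$ is equivariant, so it is smooth. As $Z$ is simply connected,
(D1) shows that $H^*(J)$ surjects onto the cohomology of a fiber. Put
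$W=J\times_ZX$. By the Leray--Hirsch theorem, $H^*(W)$ is spanned by
the products $a\eta$ with $a\in H^*(X)$ and $\eta\in H^*(J)$.

The fibers of $W\to G/G^+$ are the varieties $W_\gamma$. Identify $R$
with the fiber of $J$ over $\gamma G^+$. Transversality and the
projection formula give
$$
\int_{W_\gamma}c\,a\,\eta
=\int_X c\,a\;i^*(\gamma\rho)_*(\eta|_R).
$$
The class $(\gamma\rho)_*(\eta|_R)$ is a linear combination of classes
of Schubert varieties contained in $\Omega$, so the right side is zero.
By (D1), the invariant class $c|_{W_\gamma}$ is orthogonal to all
invariant classes. By (D2), it is zero.
\end{proof}

\begin{Lemma}\label{l.adapted}
Suppose that $S$ meets a general translate of $C^w$, and let $X$ be a
general member. Suppose that $X$ meets a general translate of $C_w$.
Then for general $\gamma$ there is a linear chart adapted to $X$ with
$F=X\cap\gamma C_w$.
\end{Lemma}

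\begin{proof}
The set $\Gamma=\{(\gamma,b):\gamma w\in X_b\}$ is irreducible, being a
bundle over $\X$ with fiber isomorphic to $P$. Let $\Gamma^0$ be the
open subset where $g$ is transverse to $\gamma C^w$ at $(b,\gamma w)$.
This is condition (a) for the translate by $\gamma$ of the chart at
$w$. The set $\Gamma^0$ is not empty. Indeed, a general translate
$\gamma C^w$ meets $S$ and is transverse to $g$, and multiplying
$\gamma$ on the right by an element of $G^-$ moves $\gamma w$ to any
chosen point of $\gamma C^w$.

For general $b$, the fiber $\Gamma^0_b$ is therefore dense in the
irreducible variety $\Gamma_b$. The image of $\Gamma_b$ in $G/G^+$
consists of the cosets for which $\gamma C_w$ meets $X_b$, so it is
dense. Hence a general coset has a representative $\gamma$ in
$\Gamma^0_b$. Condition (b) holds for this $\gamma$ because a general
translate of $C_w$ is transverse to $X_b$.
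\end{proof}

\begin{proof}[Proof of Theorem \ref{t.schubert}]
We may take $X$ general. Let $c\in V(X)$ be homogeneous. We use
induction on $\dim C_w$. Suppose that $C_{w'}$ lies in
$\partial\Omega_w=\Omega_w\smallsetminus C_w$. Then $C^w$ lies in the
closure of $C^{w'}$. So $S$ meets a general translate of that closure,
and hence of $C^{w'}$ itself. By induction, $[\Omega_{w'}]$ annihilates
$c$. By Lemma \ref{l.restrict}, $c$ vanishes on
$X\cap\gamma\partial\Omega_w$ for general $\gamma$.

Put $F=X\cap\gamma C_w$. This is smooth, and it is dense in
$X\cap\gamma\Omega_w$. If it is empty, then $i^*[\Omega_w]=0$.
Otherwise the restriction of $c$ to $X\cap\gamma\Omega_w$ comes from
$H^*_c(F)$. Therefore the homology class
$$
(c\cdot i^*[\Omega_w])\cap[X]=c\cap[X\cap\gamma\Omega_w]
$$
comes from $H_*(F)$. By Lemma \ref{l.adapted} and Corollary
\ref{c.null}, the map $H_j(F)\to H_j(X)$ is zero for $j>0$. If the
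class has dimension $0$, its degree is
$\int_Z i_*c\cdot[\Omega_w]=0$. In either case it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.homog}]
Take $X$ general, and choose $w$ so that $C_w$ is the open cell. Then
$C^w$ is a point, and $S=Z$ meets all its translates. Since
$[\Omega_w]=1$, Theorem \ref{t.schubert} gives $V(X)=0$. For general
$\gamma$, the set $F=X\smallsetminus\gamma D$ is a dense Zariski open
subset of $X$, so $\pi_1(F)\to\pi_1(X)$ is surjective. This map is
trivial by Lemma \ref{l.adapted} and Corollary \ref{c.null}. This
proves (1).

For (2), note that $D$ is very ample, and take $L=\O(-D)$. Then
$\hat X$ is the punctured cone over $X$. The section $\e$ identifies
$F$ with $\hat X\cap\{\ell=1\}$, where $\ell$ is a linear form cutting
out $\gamma D$. If $m<\codim_Z\Sing D$, then for general $\gamma$ the
variety $X$ misses $\gamma\Sing D$ and is transverse to $\gamma D$. By
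Lemma \ref{l.cone}(2) and Corollary \ref{c.null}, $\hat X$ is
$m$-connected. By Lemma \ref{l.cone}(3), $X$ is linear.

Finally, $\codim_Z\Sing D\ge2$ because $D$ is reduced. If
$\Pic Z\simeq\Z$, then $D$ is a Schubert variety, hence normal, and the
codimension is at least $3$. If $Z$ is a quadric, $D$ is a tangent
hyperplane section, which has just one singular point.
\end{proof}

\section{Degeneracy loci in complete families}\label{s.degeneracy}

\subsection{The dimension of the singular locus}
Theorem \ref{t.main} gives a condition under which the locus where $f$
is not smooth is nonempty. Proposition \ref{p.diagonal} allows singular
members, so it also gives information about the size of this locus. We
write $b_j$ for Betti numbers. The singular locus of a member means the
set of points where it is not smooth as a scheme.

\begin{Thm}\label{t.lci}
Consider a complete family in $\P^n$ whose members are local complete
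intersections. Let $X$ be a general member, and let $j$ be the least
integer with $b_j(X)\ne b_j(\P^n)$. If $j\le m+z-n$, then some member
has a singular locus of dimension at least $m-j$.
\end{Thm}

\begin{proof}
We use rational coefficients. Note that $1\le j\le m$. Suppose that all
the singular loci have dimension less than $m-j$.

We first show that $R^if_*\Q$ is locally constant for $i\le j$. Since
these sheaves are constructible, it suffices to check this after base
change to a smooth curve. The total space is then a local complete
intersection of dimension $m+1$, so $\Q[m+1]$ is perverse on it, and so
is the shifted complex of vanishing cycles $(\varphi\Q)[m]$ on any
fiber \cite[Theorems 5.1.20 and 5.2.21]{Dim}. The support of this
complex has dimension at most $m-j-1$. Hence the hypercohomology of
$\varphi\Q$ vanishes in degrees $\le j$, and specialization is
bijective on $H^i$ for $i\le j$.

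The Gysin sequence of the $\C^*$-bundle $\hat Y\to Y$ now gives
$$
q_*\Q=\Q,\qquad R^iq_*\Q=0\ \ (0<i<j),\qquad
R^jq_*\Q=f^*\bigl(R^jf_*\Q/H^j(\P^n)\bigr).
$$
The last sheaf is a nonzero local system $\mathcal V$, with stalks
$H^j(\hat X_b)$. The Leray spectral sequence of the pair
$(\hat Y,\Delta)$ gives
$$
H^j(\hat Y,\Delta;q^*\mathcal V^\vee)\simeq
H^0(\X,\mathcal V\otimes\mathcal V^\vee).
$$
Let $\zeta\in H^j(\hat Y;q^*\mathcal V^\vee)$ be the class defined by
the identity of $\mathcal V$. It vanishes on $\Delta$, and its
restriction to the fiber $\hat X$ is the identity map of $H_j(\hat X)$.

Take the chart of Lemma \ref{l.chart}. By Proposition \ref{p.diagonal},
$\zeta$ pulls back to zero on every finite complex mapping to
$\hat X\cap A$. So $H_j(\hat X\cap A)\to H_j(\hat X)$ is zero. By Lemma
\ref{l.cone}(1) this map is surjective. This contradicts
$\mathcal V\ne0$.
\end{proof}

For instance, if the general member is irregular and $z>n-m$, then some
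member is not normal or is not a local complete intersection.

\subsection{Examples}

\begin{Ex}\label{ex.sharp}
Let $X\subset\P^N$ be smooth and connected of dimension $m$, and let
$n\ge N$. Multiplication of binary forms is a finite map
$\P^{n-N}\times\P^N\to\P^n$ which is a linear embedding on each copy of
$\P^N$. Restricting it to $\P^{n-N}\times X$ gives a smooth complete
family with $z=m+n-N$, so that $m+z-n=2m-N$. Thus, whenever the
Barth--Larsen theorem is sharp for $X\subset\P^N$, Theorem \ref{t.main}
is sharp for a family of copies of $X$ in every $\P^n$ with $n\ge N$.

In particular, the three bounds of Corollary \ref{c.bounds} are
attained. For (1), take a nonlinear hypersurface in $\P^{m+1}$. For
(2), take $\P^1\times\P^{m-1}\subset\P^{2m-1}$, with $m\ge2$. For (3),
take the scroll in $\P^{2m}$ defined by a stable bundle of rank $m$ and
degree $2m+1$ on an elliptic curve.
\end{Ex}

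\begin{Ex}\label{ex.veronese}
The quadratic Veronese variety of dimension $a$ has a secant variety of
dimension $2a$, so it projects isomorphically into $\P^{2a}$. The
images of the planes of $\P^a$ form a smooth complete family of
distinct quartic surfaces, of dimension $3(a-2)$. For $a\ge4$ this
exceeds $n-m-1=2a-3$. So generic finiteness cannot be omitted from the
second statement of Corollary \ref{c.bounds}(1).
\end{Ex}

\begin{Ex}
Let $Z$ be the Grassmannian of $2$-planes in $\C^{2a+1}$, with $a\ge2$.
The skew forms of rank less than $2a$ have codimension $3$, so there
are pencils of skew forms of constant rank $2a$. The corresponding
hyperplane sections of $Z$ are smooth and cover $Z$. They are not
homogeneous, so the members in Theorem \ref{t.homog} need not be
homogeneous.

In the same Grassmannian, $\Sing D$ has codimension $4$. The
Grassmannians of $2$-planes in the $4$-dimensional subspaces of
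$\C^{2a+1}$ form a smooth complete covering family of $4$-dimensional
quadrics. So the inequality in Theorem \ref{t.homog}(2) cannot be
weakened in general.
\end{Ex}

\section{Appendix: Two lemmas on fibrations}

\begin{Lemma}\label{l.submersion}
Let $\pi:M\to N$ be a smooth map of manifolds which is a submersion at
every point of a compact set $C\subset\pi^{-1}(o)$. Then there are a
neighborhood $N'$ of $o$ and a continuous map $\psi:N'\times C\to M$
with $\psi(o,c)=c$ and $\pi\psi(\theta,c)=\theta$.
\end{Lemma}

\begin{proof}
Choose real coordinates $\theta_i$ centered at $o$. Using a partition
of unity, lift the fields $\partial/\partial\theta_i$ to vector fields
$\xi_i$ on a neighborhood of $C$. For small $\theta$, the flow of
$\sum\theta_i\xi_i$ is defined on $C$ up to time $1$. Let
$\psi(\theta,\cdot)$ be this flow at time $1$.
\end{proof}

\begin{Lemma}\label{l.section}
Let $q:E\to M$ be a Serre fibration with a section $s$, and let $K$ be
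a finite complex. If $\iota:K\to q^{-1}(o)$ is homotopic in $E$ to a
map into $s(M)$, then $\iota$ is null-homotopic in $q^{-1}(o)$.
\end{Lemma}

\begin{proof}
Let $H$ be the given homotopy, so that $H_1=sqH_1$. Follow $H$ by the
reverse of $sqH$. This gives a homotopy $H'$ from $\iota$ to the
constant map $s(o)$. Its projection $qH'$ is a homotopy followed by its
own reverse. Hence $qH'$ can be deformed to the constant map $o$,
relative to $K\times\{0,1\}$. Lift this deformation relative to
$K\times\{0,1\}$. The result is a homotopy from $\iota$ to $s(o)$
inside $q^{-1}(o)$.
\end{proof}

\end{document}
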